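\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{exe}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The planar least gradient problem in convex domains:\\
a short proof for continuous data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rybka and Sabra proved that the least gradient problem in a convex polygon has
a unique solution, in the trace sense, if the continuous boundary datum meets
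certain admissibility conditions. We give a short proof of their theorem. We
minimize the relaxed functional and deduce from a single barrier lemma that
the minimizer attains the datum. The argument covers the three parts of the
theorem at once and works in every bounded convex planar domain. It needs
neither their ordering condition, nor a bound on the number of sides or humps,
nor bounded variation of the datum.

\bigskip
\noindent\emph{2010 Mathematics Subject Classification:} Primary: 49J10,
Secondary: 49Q10, 49Q20

\noindent\emph{Keywords:} least gradient, trace solutions, convex domains,
barriers, calibrations.
\end{abstract}

\section{Introduction}

This note concerns the least gradient problem
\begin{equation}\label{lg}
\min\left\{\int_\Omega |Du| :\ u\in BV(\Omega),\ Tu=f\right\}.
\end{equation}
Throughout, $\Omega\subset\bR^2$ is open, bounded and convex,
$f\in C(\p\Omega)$, and $T$ is the trace operator.

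For strictly convex $\Omega$, existence and uniqueness are due to Sternberg,
Williams and Ziemer, \cite{SWZ}. Jerrard, Moradifam and Nachman, \cite{JMN},
extended this to anisotropic problems, obtaining existence under a barrier
condition on the domain. If $\p\Omega$ contains a segment, then that condition
fails and (\ref{lg}) may have no solution. A relaxed problem is still
solvable, see \cite{MRS}, but its solutions need not have trace $f$.

Rybka and Sabra, \cite{RS}, solved (\ref{lg}) in convex polygons under
conditions on the behavior of $f$ along the sides. These are called (C1),
(C2), OPC and DCC, and they mostly concern {\it humps}, the intervals inside a
side on which $f$ has a local extremum. Their proof approximates $\Omega$ by
strictly convex domains and estimates the modulus of continuity of the
approximate solutions case by case. Two further limiting procedures deal with
infinitely many sides and humps, and uniqueness is taken from \cite{G1}.

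Another approach rests on the link between (\ref{lg}) and optimal transport,
see \cite{GRS,DS}, which requires $f\in BV(\p\Omega)$. G\'orny, \cite{G2},
used it to carry a part of the analysis of \cite{RS} over to general convex
domains. Dweik, Rybka and Sabra, \cite{DRS}, characterized solvability for
piecewise monotone data by conditions on a candidate transport map.

We give a direct proof of the following result. The conditions it refers to
are stated in Section \ref{adm}.

\begin{theorem}\label{main}
Let $\Omega\subset\bR^2$ be open, bounded and convex, and let
$f\in C(\p\Omega)$. Assume that $f$ satisfies (C1) or (C2) on each side of
$\p\Omega$, together with the DCC, or more generally that $f$ satisfies
condition (H) of Definition \ref{dfH}. Then problem (\ref{lg}) has exactly one
solution, and this solution belongs to $C(\bar\Omega)$.
\end{theorem}

This contains all parts of \cite[Theorem 1.1]{RS}. There one assumes in
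addition that $\p\Omega$ is polygonal, that the OPC holds, and that one of the
following is true:
\begin{itemize}
\item[(a)] there are finitely many sides and finitely many humps;
\item[(b)] there are finitely many humps, the sides accumulate at one point,
and $f$ has a local extremum at that point and is strictly monotone on short
arcs to either side of it;
\item[(c)] $f\in BV(\p\Omega)$ and just one side carries infinitely many
humps, which accumulate at its endpoint.
\end{itemize}
None of these additional assumptions is used below.

The idea is as follows. We take a minimizer $u$ of the relaxed problem and
show that $u\ge t$ near every boundary point where $f>t$. The delicate case
occurs when a component of $\{f>t\}$ is an interval $(p,q)$ within a side.
Such an interval contains a hump. The hypothesis on that hump provides two
chords, issuing from $p$ and $q$, which are radii of {\it disjoint} discs. The
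unit vector fields circulating in these discs then show that $u\ge t$ between
the chords. Nothing is approximated and only one hump is examined at a time,
so the number and the mutual position of the humps play no role.

The general scheme, relaxation followed by barriers and comparison, is that of
\cite{JMN}. The new step is Lemma \ref{barrier} and its application to humps.
The fields in that lemma are rotated gradients of distance functions, as in
the dual transport problem, cf.\ \cite{G2}. Once the boundary behavior is
known, uniqueness and continuity could be derived from \cite{JMN}; we include
a short planar proof instead. Deducing continuity from comparison with
translates is a classical device, used for the total variation by Mercier,
\cite{Me}.

Section \ref{adm} reduces the admissibility conditions to (H). Section
\ref{constr} contains the proof of Theorem \ref{main}, and Section
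\ref{examples} comments on the hypotheses by means of two examples.

\section{Admissibility conditions}\label{adm}

We write $[p,q]$ and $(p,q)$ for closed and open segments. A {\it side} is a
maximal non-degenerate segment $\ell\subset\p\Omega$. By convexity, the line
containing $\ell$ meets $\bar\Omega$ exactly in $\ell$.

\begin{defn}
Let $[a,b]$ be a maximal interval in a side $\ell$ on which $f$ has a constant
value $e$, and suppose that it contains no endpoint of $\ell$. We call $[a,b]$
an {\it upper hump} if $f\le e$ in a neighborhood of $[a,b]$, and a {\it lower
hump} if $f\ge e$ in such a neighborhood.
\end{defn}

The case $a=b$ is allowed. It violates (\ref{A}) below, which is how (C2)
rules out strict local extrema inside a side in \cite{RS}.

For a hump $[a,b]$, let $y$ and $z$ denote points of
$f^{-1}(e)\setminus[a,b]$ nearest to $a$ and $b$, respectively. Let
$\overline{yz}_{ab}$ be the arc of $\p\Omega$ from $y$ to $z$ which does not
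contain the hump. The conditions of \cite{RS} are the following.
\begin{itemize}
\item[(C1)] $f$ is monotone on the side $\ell$.
\item[(C2)] For each hump in $\ell$, the points $y,z$ lie outside $\ell$ and
\begin{equation}\label{A}
|a-y|+|b-z|<|a-b|.
\end{equation}
\item[(OPC)] The sets $[a,y]\cup[b,z]$ belonging to different humps are
disjoint.
\item[(DCC)] For each upper (resp.\ lower) hump, $y$ and $z$ can be chosen so
that $f\ge e$ (resp.\ $f\le e$) on $\overline{yz}_{ab}$. In addition, $f$ is
strictly monotone on short arcs adjacent to $\overline{yz}_{ab}$.
\end{itemize}
We need only the following part of them.

\begin{defn}\label{dfH}
The datum $f$ satisfies {\it condition (H)} if for every upper (resp.\ lower)
hump $[a,b]\subset\ell$ with value $e$ there is a closed arc
$\gamma\subset\p\Omega\setminus\ell$, with endpoints $y$ and $z$, such that
(\ref{A}) holds and $f\ge e$ (resp.\ $f\le e$) on $\gamma$.
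\end{defn}

\begin{proposition}\label{red}
If $f$ satisfies (C1) or (C2) on each side, as well as the DCC, then it
satisfies (H).
\end{proposition}

\begin{proof}
On a side $\ell$ containing a hump $f$ is not monotone, so (C2) holds there.
Take $y,z$ from the DCC and set $\gamma=\overline{yz}_{ab}$. The connected set
$\ell$ avoids $y$ and $z$ and meets $\p\Omega\setminus\gamma$. Hence it is
disjoint from $\gamma$.
\end{proof}

\section{Construction of the solution}\label{constr}

We use the basic theory of $BV$ functions: compactness, lower semicontinuity,
traces, and the formula for the jump across a Lipschitz curve, see
\cite{AFP,Gi}. We also recall two consequences of the coarea formula. If $U$
is open and bounded, $u,v\in BV(U)$ and $t\in\bR$, then
\begin{align}
|D\max\{u,t\}|(U)+|D\min\{u,t\}|(U)&=|Du|(U),\label{trunc}\\
|D\max\{u,v\}|(U)+|D\min\{u,v\}|(U)&\le|Du|(U)+|Dv|(U).\label{sub}
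\end{align}

\subsection{The relaxed problem and a barrier}

By Gagliardo's theorem, see \cite[Chapter 2]{Gi}, there is a compactly
supported $F\in W^{1,1}(\bR^2)$ with trace $f$ on $\p\Omega$. The relaxed
problem is
\begin{equation}\label{rel}
\min\left\{|Dv|(\bR^2):\ v\in BV(\bR^2),\ v=F\hbox{ a.e.\ outside }\Omega\right\}.
\end{equation}
A minimizing sequence is supported in a fixed disc, so it is bounded in $BV$
by the Poincar\'e inequality. Compactness and lower semicontinuity then give a
minimizer. For every competitor $v$ we have
\begin{equation}\label{split}
|Dv|(\bR^2)=|Dv|(\Omega)+\int_{\p\Omega}|Tv-f|\,d\cH^1
+\int_{\bR^2\setminus\Omega}|\nabla F|\,dx .
\end{equation}

The next lemma is the core of the proof.

\begin{lemma}\label{barrier}
Let $u$ be a minimizer of (\ref{rel}) and let $t\in\bR$. Let $G\subset\Omega$
be an open convex set whose boundary is the disjoint union of a set
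$\Gamma\subset\p\Omega$, on which $f\ge t$, and a set $S$ consisting of one or
two open segments $S_i=(p_i,y_i)$. If there are two segments, assume that
\begin{equation}\label{discs}
|p_1-y_1|+|p_2-y_2|<|p_1-p_2|.
\end{equation}
Then $u\ge t$ a.e.\ in $G$.
\end{lemma}

\begin{proof}
Set $w=\chi_G\max\{t-u,0\}\in BV(\bR^2)$. We have to show that $w=0$.

{\it Step 1.} The function $u+w$ is a competitor in (\ref{rel}), equal to
$\max\{u,t\}$ in $G$. We claim that
$$
|D(u+w)|(A)=|Du|(A)-|Dw|(A)\qquad
\hbox{for } A=\bR^2\setminus\bar G,\quad A=G,\quad A=\Gamma.
$$
The first case is trivial and the second is (\ref{trunc}). At $\cH^1$-a.e.\
point of $\Gamma$, the trace of $u$ from outside $G$ is $f$. If $\tau$ denotes
its trace from inside, then $f\ge t$ gives
$$
|\max\{\tau,t\}-f|=|\tau-f|-\max\{t-\tau,0\},
$$
and the third case follows by integration over $\Gamma$. On $S$ we simply use
$|D(u+w)|\le|Du|+|Dw|$. Adding up and using the minimality of $u$, we get
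\begin{equation}\label{key}
|Dw|(\bR^2\setminus S)\le|Dw|(S).
\end{equation}

{\it Step 2.} Let $B_i$ be the open disc with center $p_i$ and radius
$r_i=|p_i-y_i|$. Then $S_i\subset B_i$, and by (\ref{discs}) the closed discs
are disjoint. Since $w\ge0$ vanishes outside $G$, on $S_i$ we have
$Dw=\nu_i|Dw|$, where $\nu_i$ is the inner unit normal of $G$ along $S_i$. Set
$$
X_i(x)=\pm\frac{(x-p_i)^\perp}{|x-p_i|},\qquad X_i(p_i)=0,
$$
where $\perp$ is the rotation by $\pi/2$ and the sign is chosen so that
$X_i=-\nu_i$ on $S_i$. For $\eta\in C_c^\infty((0,r_i))$ the field
$\eta(|x-p_i|)X_i$ is smooth, compactly supported and divergence free, so its
integral against $Dw$ is zero. Letting $\eta$ increase to $\chi_{(0,r_i)}$, we
obtain $\int_{B_i}X_i\cdot Dw=0$ by dominated convergence. Consequently,
\begin{equation}\label{calib}
|Dw|(S)=\sum_i\int_{B_i\setminus S_i}X_i\cdot Dw
\le\sum_i|Dw|(B_i\setminus S_i)\le|Dw|(\bR^2\setminus S).
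\end{equation}

{\it Step 3.} By (\ref{key}), both inequalities in (\ref{calib}) are
equalities. The second one says that $Dw$ is concentrated on $\bigcup_iB_i$.
As $\bR^2\setminus\bigcup_i\bar B_i$ is connected and $w$ has bounded support,
$w=0$ a.e.\ outside the discs. The first one says that $Dw=X_i|Dw|$ on
$B_i\setminus S_i$, while $Dw=-X_i|Dw|$ on $S_i$. Thus $(x-p_i)\cdot Dw=0$ in
$B_i$. Choosing $Y\in C_c^\infty(\bR^2;\bR^2)$ with $Y(x)=x-p_i$ on each
$B_i$, we find
$$
2\int_{\bR^2}w\,dx=\int_{\bR^2}w\dv Y\,dx=-\int_{\bR^2}Y\cdot Dw=0 .
$$
Since $w\ge0$, it vanishes a.e.
\end{proof}

\subsection{Attainment of the boundary datum}

\begin{proposition}\label{bdry}
Assume (H) and let $u$ be a minimizer of (\ref{rel}). For every
$x_0\in\p\Omega$ and $\epsilon>0$ there is a disc $B$ centered at $x_0$ such
that $|u-f(x_0)|\le\epsilon$ a.e.\ in $B\cap\Omega$.
\end{proposition}

\begin{proof}
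The hypotheses are unchanged when $u,f,F$ are replaced by $-u,-f,-F$. So it is
enough to fix $t<f(x_0)$ and show that $u\ge t$ a.e.\ in $\Omega$ near $x_0$.
Let $J$ be the connected component of $\{x\in\p\Omega: f(x)>t\}$ containing
$x_0$. It is an open arc or the whole of $\p\Omega$.

{\bf Case I:} $J$ is not contained in a line. We choose a closed arc
$\Gamma\subset J$ which contains $x_0$, is not a segment, and has distinct
endpoints $p,y\ne x_0$. We set $S=(p,y)$.

{\bf Case II:} $J$ is contained in a line. Then $J=(p,q)$ lies in a side
$\ell$ and $f(p)=f(q)=t$. Let $e>t$ be the maximum of $f$ on $[p,q]$. Let
$[a,b]$ be a connected component of $[p,q]\cap f^{-1}(e)$, labeled so that
$p,a,b,q$ lie on $\ell$ in this order. Since $[a,b]\subset(p,q)$, it is an
upper hump. For the arc $\gamma$ and its endpoints $y,z$ given by (H), we have
\begin{equation}\label{pq}
|p-y|+|q-z|\le|p-a|+|a-y|+|b-z|+|b-q|<|p-q|.
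\end{equation}
In particular, the chords $[p,y]$ and $[q,z]$ do not meet. Therefore
$p,q,z,y$ lie on $\p\Omega$ in this cyclic order, and the two arcs of
$\p\Omega$ complementary to $\Gamma:=[p,q]\cup\gamma$ join $p$ to $y$ and $q$
to $z$. We set $S=(p,y)\cup(q,z)$.

In both cases $\Gamma$ is a closed subset of $\p\Omega$, not contained in a
line, on which $f\ge t$. Let $G\subset\Omega$ be the interior of
$\conv\Gamma$. Its boundary is obtained from $\p\Omega$ by replacing each arc
complementary to $\Gamma$ with its chord, so $\p G$ is the disjoint union of
$\Gamma$ and $S$. In Case II, (\ref{pq}) is condition (\ref{discs}). Hence
Lemma \ref{barrier} gives $u\ge t$ a.e.\ in $G$.

Finally, $x_0\in\Gamma\setminus\bar S$. If $B$ is a disc centered at $x_0$ and
disjoint from $\bar S$, then the convex set $B\cap\Omega$ meets $G$ but not
$\p G$. Thus $B\cap\Omega\subset G$.
\end{proof}

\subsection{Comparison and the proof of Theorem \ref{main}}

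A function $u\in BV(U)$ is {\it of least gradient} in an open set $U$ if
$|Du|(U)\le|D(u+\varphi)|(U)$ for all $\varphi\in BV(U)$ with compact support
in $U$. This property is preserved by restriction to open subsets, by
translation and by adding constants. The superlevel sets of such a function
locally minimize perimeter, \cite[Theorem 1]{BDG}. In the plane, the boundary
of a perimeter minimizing set is a smooth embedded curve of zero curvature,
see \cite[Chapters 8--10]{Gi}. We use these classical facts in the following
form.
\begin{itemize}
\item[(R)] If $u$ is of least gradient in $U\subset\bR^2$, then for a.e.\ $t$,
every $x\in U$ and every sufficiently small disc $B$ centered at $x$, the set
$\{u>t\}\cap B$ is, up to a null set, empty, a half of $B$, or all of $B$.
\end{itemize}

\begin{lemma}\label{comp}
Let $u,v$ be of least gradient in a bounded open set $U\subset\bR^2$. If
$v\le u$ a.e.\ outside a compact subset of $U$, then $v\le u$ a.e.\ in $U$.
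\end{lemma}

\begin{proof}
Set $m=\max\{u,v\}$. Since $\min\{u,v\}-v$ has compact support, we have
$|D\min\{u,v\}|(U)\ge|Dv|(U)$, and (\ref{sub}) gives $|Dm|(U)\le|Du|(U)$. As
$m-u$ has compact support too, $m$ is of least gradient.

Suppose that $m>u$ on a set of positive measure. Then
$A=\{m>t\}\setminus\{u>t\}$ has positive measure for all $t$ in some interval.
We pick such a $t$ for which (R) applies to both $u$ and $m$. The essential
support $K$ of $\chi_A$ is a non-empty compact subset of $U$. Let $x$ be a
point of $K$ farthest from the origin, and let $B$ be a small disc centered at
$x$. The sets $\{u>t\}\subset\{m>t\}$ are nested and $A\cap B$ is not null.
So, by (R), $A\cap B$ is a half of $B$ or all of $B$, up to a null set. Thus
$K$ contains a diameter of $B$. One endpoint of this diameter is farther from
the origin than $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
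By Proposition \ref{red} we may assume (H).

{\it Existence.} Let $u$ minimize (\ref{rel}). Proposition \ref{bdry} gives
$Tu=f$. Any $v\in BV(\Omega)$ with $Tv=f$, extended by $F$, is a competitor in
(\ref{rel}), so $|Du|(\Omega)\le|Dv|(\Omega)$ by (\ref{split}). Hence
$u|_\Omega$ solves (\ref{lg}).

{\it Uniqueness and continuity.} Let $v$ be any solution to (\ref{lg}). Then
$|Dv|(\Omega)=|Du|(\Omega)$, so by (\ref{split}) its extension also minimizes
(\ref{rel}). Both functions are of least gradient in $\Omega$ and Proposition
\ref{bdry} applies to both.

Fix $\epsilon>0$. We cover $\p\Omega$ by finitely many open discs $B_j$, with
centers $x_j\in\p\Omega$, such that $u$ and $v$ differ from $f(x_j)$ by at
most $\epsilon$ a.e.\ in $B_j\cap\Omega$. We choose $\delta>0$ so that every
disc of radius $2\delta$ centered on $\p\Omega$ lies in some $B_j$. Let
$|h|<\delta$ and $U=\Omega\cap(\Omega-h)$. If $x\in U$ and
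$\dist(x,\p U)<\delta$, then $x$ or $x+h$ is within $\delta$ of $\p\Omega$, so
these two points lie in a common $B_j$. Therefore
\begin{equation}\label{transl}
v(x+h)-2\epsilon\le u(x)
\end{equation}
for a.e.\ such $x$. By Lemma \ref{comp}, (\ref{transl}) holds a.e.\ in $U$.

Taking $h=0$ and letting $\epsilon\to0$, we get $v\le u$. Exchanging the roles
of $u$ and $v$ gives $v=u$. Now we average (\ref{transl}) over small discs and
find that $|u(x)-u(x')|\le2\epsilon$ for all Lebesgue points $x,x'\in\Omega$
with $|x-x'|<\delta$. Thus $u$ is uniformly continuous on its Lebesgue set, so
it has a representative in $C(\bar\Omega)$.
\end{proof}

\section{Examples}\label{examples}

The first example, modeled on \cite[Example 4.5]{RS}, satisfies (H) but none
of the assumptions (a), (b), (c).

\begin{exe}
Let $\Omega=\{0<x_1<1,\ |x_2|<x_1/8\}$. Put $J_1=[\frac14,1]$ and
$J_k=[4^{-k},2\cdot4^{-k}]$ for $k\ge2$. Take any $g_+,g_-\in C([0,1])$ which
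equal $(-1)^k/k$ on $J_k$ and are strictly monotone between consecutive
intervals $J_k$. We set $f(x_1,\pm x_1/8)=g_\pm(x_1)$, and $f=-1$ on the
vertical side. The humps are the segments of $\p\Omega$ lying over $J_k$,
$k\ge2$. For such a hump $[a,b]$, let $\gamma=[y,z]$ be its mirror image in
the $x_1$-axis. Then $f$ has the same value on $\gamma$ as on $[a,b]$, and
$$
|a-y|+|b-z|=\tfrac34\,4^{-k}<|a-b|.
$$
So (H) holds and (\ref{lg}) has a unique solution, although two sides carry
infinitely many humps and $f\notin BV(\p\Omega)$.
\end{exe}

The second example explains why dropping the OPC does not conflict with
\cite{RS}.

\begin{exe}
In \cite[Example 4.2]{RS}, non-existence in a rectangle is attributed to the
failure of the OPC. That datum violates the DCC as well. Indeed, the top side
carries an upper hump with value $1$, whose points $y,z$ are the bottom
corners. The arc $\overline{yz}_{ab}$ is then the bottom side, on which $f$
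takes the value $-1$.
\end{exe}

Like the conditions of \cite{RS}, condition (H) is sufficient but not
necessary for existence. It fails for the solvable data in
\cite[Corollary 4.1(b)]{RS}.

\end{document}
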